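\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sL}{\mathscr L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness of spin systems with long-range rates]
{Sharp continuity conditions for uniqueness of spin systems with long-range rates}
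\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a spin system on $\Z^d$ with bounded flip rates, where changing the configuration beyond distance $r$ changes a rate by at most a multiple of $v(r)$. Under a monotonicity assumption on $v$, we prove that the martingale problem is well posed for all such rates bounded away from zero if and only if $\int_1^\infty r^{-d-1}v(r)^{-2}\dif r=\infty$. The critical decay is therefore $r^{-d/2}$, whereas the classical summability condition asks for decay faster than $r^{-d}$. The exponent $d/2$ remains optimal for translation invariant attractive systems. We also find the exact criterion for rates that may vanish, and we replace the usual weight $|A|$ on many-body interactions by $|A|^{1/2}$.

\bigskip
\noindent{\bf AMS 2020 Mathematics Subject Classification:} Primary 60K35; Secondary 60J25, 82C22

\medskip
\noindent{\bf Keywords and Phrases:} Spin system, martingale problem, modulus of continuity, relative entropy, non-uniqueness
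\end{abstract}

\maketitle

\section{Introduction}

This paper answers the following question about infinite spin systems: how slowly may the dependence of the flip rates on distant spins decay, if the rates are still to determine the process?

Let $d\geq1$ and give $\X:=\{-1,1\}^{\Z^d}$ the product topology. We write $\eta^x$ for the configuration $\eta$ with the spin at $x$ reversed. By {\it rates} we always mean a bounded function $c:\Z^d\times\X\to[0,\infty)$ that is continuous in its second variable. A function on $\X$ is {\it local} if it depends on finitely many spins. For local $f$, put
\begin{equation}\label{gen}
\sL f(\eta):=\sum_{x\in\Z^d}c(x,\eta)\big(f(\eta^x)-f(\eta)\big).
\end{equation}

\begin{definition}
A law on the Skorokhod space $D([0,\infty);\X)$ solves the {\it martingale problem} for $c$ if $f(\eta_t)-\int_0^t\sL f(\eta_s)\dif s$ is a martingale for every local $f$. The problem is {\it well posed} if it has exactly one solution for each initial law. A weakly continuous family $(\mu_t)_{t\geq0}$ of probability measures on $\X$ solves the {\it forward equation} if
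\begin{equation}\label{fwd}
\mu_t(f)=\mu_0(f)+\int_0^t\mu_s(\sL f)\dif s\quad\hbox{for all $t\geq0$ and all local $f$}.
\end{equation}
\end{definition}

Solutions always exist (Lemma \ref{L:exist}), so only uniqueness is at issue. In what follows $v:[1,\infty)\to(0,1]$ is a non-increasing function with $v(1)=1$. We say that $c$ {\it has modulus} $v$ if there is $K<\infty$ such that for all $x\in\Z^d$ and $r\geq1$,
\begin{equation}\label{mod}
|c(x,\eta)-c(x,\zeta)|\leq Kv(r)\quad\hbox{whenever $\eta(y)=\zeta(y)$ for all $|y-x|\leq r$}.
\end{equation}
For $p\in\{1,2\}$ we use the regularity condition
\begin{equation}
r\mapsto r^dv(r)^p\ \hbox{ is non-decreasing on }[1,\infty),\tag{{\bf R}$_p$}
\end{equation}
and the divergence condition
\begin{equation}
\int_1^\infty\frac{\dif r}{r^{d+1}v(r)^p}=\infty.\tag{{\bf D}$_p$}
\end{equation}

\begin{remark}
The function $r^{-d/p}$ satisfies both conditions. Rates with a given modulus also have every larger modulus, so faster decay is covered as well. Note also that ({\bf D}$_p$) forces $v(r)\to0$ as $r\to\infty$.
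\end{remark}

We also consider rates of the form $c(x,\eta)=\sum_Ag_{x,A}(\eta)$, where $A$ runs over the non-empty finite subsets of $\Z^d$, the function $g_{x,A}$ depends only on the spins in $A$, and
\begin{equation}\label{sqrt}
\sup_x\sum_A|A|^{1/2}\|g_{x,A}\|_\infty<\infty.
\end{equation}

The construction of spin systems from their rates goes back to Dobrushin \cite{Do} and Liggett \cite{Li72}; see \cite[Chapter I]{Li85} for an account. The standard hypothesis is
\begin{equation}\label{lig}
\sup_x\sum_{y\neq x}\sup_\eta|c(x,\eta^y)-c(x,\eta)|<\infty.
\end{equation}
It holds if \eqref{sqrt} is true with $|A|$ in place of $|A|^{1/2}$, or if $c$ has a modulus with $\int_1^\infty r^{d-1}v(r)\dif r<\infty$. For $v(r)=r^{-\gamma}$ this means $\gamma>d$. Holley and Stroock \cite{HS} developed the martingale formulation. Gray and Griffeath \cite{GG76,GG77} obtained further uniqueness criteria, together with examples showing that continuity of the rates is not enough. For the class of proximity processes they related uniqueness to the explosion of a set-valued dual chain. Later constructions by perfect simulation, such as \cite{GLO}, also rest on conditions that are linear in the strength of the interaction.

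For chains of infinite order in discrete time, the natural condition is quadratic. Bramson and Kalikow \cite{BK} showed that continuous positive transition probabilities can have two stationary laws. Johansson and \"Oberg \cite{JO} proved uniqueness when the variations are square summable, and Berger, Hoffman and Sidoravicius \cite{BHS} showed that the exponent $2$ is optimal. To our knowledge, no such gain from positivity was known for spin systems on $\Z^d$, and the optimal modulus had not been identified, with or without positivity.

The contributions of this paper are the following.
\begin{enumerate}[(i)]
\item For rates bounded away from zero, the decay exponent needed for uniqueness drops from $d$ to $d/2$, and the critical case is included.
\item The criterion is an exact integral test, both for positive rates and for rates that may vanish.
\item Uniqueness needs no translation invariance, monotonicity, reversibility or smallness, and it holds for the forward equation.
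\item Below the exponent $d/2$, uniqueness fails even for translation invariant attractive systems with positive rates.
\end{enumerate}

Our notation is as follows.
\begin{enumerate}[$\bullet$]
\item $|x|$ is the maximum norm, $B(x,r):=\{y\in\Z^d:|y-x|\leq r\}$, and $e_1$ is the first unit vector.
\item $\cF$ is the family of non-empty finite subsets of $\Z^d$, and $\eta_\Lambda$ is the restriction of $\eta$ to $\Lambda\in\cF$.
\item Rates are {\it attractive} if $c(x,\cdot)$ is non-decreasing on $\{\eta(x)=-1\}$ and non-increasing on $\{\eta(x)=1\}$.
\item Once $p$ and $v$ are fixed, we put, for $k\geq0$,
\begin{equation}\label{lam}
r_k:=12^k,\qquad B_k:=B(0,r_k),\qquad v_k:=v(r_k),\qquad\lambda_k:=r_k^dv_k^p.
\end{equation}
Under ({\bf R}$_p$) the sequence $\lambda_k$ is non-decreasing, and ({\bf D}$_p$) is equivalent to $\sum_k1/\lambda_k=\infty$.
\end{enumerate}

We now state the main results.

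\begin{theorem}\label{T:uniq}
Let the rates $c$ satisfy any one of the following hypotheses.
\begin{enumerate}[\bf (H1)]
\item $c$ has a modulus $v$ satisfying {\rm({\bf R}$_1$)} and {\rm({\bf D}$_1$)}.
\item $\inf c>0$, and $c$ has a modulus $v$ satisfying {\rm({\bf R}$_2$)} and {\rm({\bf D}$_2$)}.
\item $\inf c>0$, and $c$ has a representation satisfying \eqref{sqrt}.
\end{enumerate}
Then the martingale problem for $c$ is well posed, and the following hold.
\begin{enumerate}[\bf (a)]
\item (Forward equation) Equation \eqref{fwd} has exactly one solution for each $\mu_0$.
\item (Feller property) The solutions form a Markov process whose transition operators $(P_t)$ are a strongly continuous semigroup on $C(\X)$.
\item (Approximation) Let $c^n$ be uniformly bounded rates with $\|c^n(x,\cdot)-c(x,\cdot)\|_\infty\to0$ for each $x$. Any solutions for $c^n$ whose initial laws converge weakly to $\mu$ converge to the solution for $c$ started from $\mu$.
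\item (Invariant measures) A probability measure $\mu$ with $\mu(\sL f)=0$ for all local $f$ is invariant for $(P_t)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:non}
In each of the following cases there are rates with the stated properties for which the martingale problem has two different solutions starting from the same configuration.
\begin{enumerate}[\rm (i)]
\item $v$ satisfies {\rm({\bf R}$_1$)} but not {\rm({\bf D}$_1$)}. The rates have modulus $v$ and are translation invariant and attractive.
\item $v$ satisfies {\rm({\bf R}$_2$)} but not {\rm({\bf D}$_2$)}. The rates have modulus $v$ and take values in $[\frac12,\frac32]$.
\item $0<\gamma<d/2$. The rates have modulus $r^{-\gamma}$, take values in $[\frac12,\frac32]$, and are translation invariant, attractive and invariant under reversal of all spins. They satisfy \eqref{sqrt} with $|A|^s$ in place of $|A|^{1/2}$ for every $s<\gamma/d$.
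\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Let $v$ satisfy ({\bf R}$_2$). By the two theorems, the martingale problem is well posed for all rates with modulus $v$ and $\inf c>0$ if and only if ({\bf D}$_2$) holds. Without the lower bound on $c$, the same is true with ({\bf R}$_1$) and ({\bf D}$_1$). The exponent $1/2$ in \eqref{sqrt} cannot be lowered.

\item The rates in Theorem \ref{T:non}(ii) are not translation invariant. Within the class of translation invariant positive rates we determine the critical power $d/2$, but we do not prove that ({\bf D}$_2$) is necessary.

\item Neither of {\bf (H2)} and \eqref{lig} implies the other. Example \ref{E:par} satisfies only the first, and slowly decaying summable pair interactions satisfy only the second. Such pair interactions are covered by {\bf (H3)}.

\item The square appears because a bias $\delta$ in the rates of $N$ spins produces relative entropy at a rate of order $N\delta^2$. We freeze the rates outside boxes of increasing size and show that the relative entropies of finite marginals form a subsolution for the generator of a growing random set. Entropies of finite marginals have been used for spin systems since Holley \cite{Ho}. The idea of closing a hierarchy of such entropies by the chain rule is due to Lacker \cite{La}, and Lacker, Yeung and Zhou \cite{LYZ} compared it with a first-passage percolation in their work on propagation of chaos. Two further ingredients give the sharp test here. The entropy $H$ is replaced by the bounded quantity $1-\e^{-H}$, so that only non-explosion matters, and the rates of the growth process are chosen anew at every scale.
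\end{enumerate}
\end{remark}

Section \ref{S:2} derives differential inequalities for the distance between two solutions. Section \ref{S:3} shows that bounded solutions of these inequalities vanish. Theorems \ref{T:uniq} and \ref{T:non} are proved in Sections \ref{S:4} and \ref{S:5}, and Section \ref{S:6} contains examples.

\section{Estimates for finite-dimensional marginals}\label{S:2}

\subsection{Existence and compactness}

\begin{lemma}\label{L:exist}
Let $c$ and $c^n$ be rates such that $\sup_n\sup c^n<\infty$ and $\|c^n(x,\cdot)-c(x,\cdot)\|_\infty\to0$ for each $x$. Let $\PP^n$ solve the martingale problem for $c^n$, with initial laws converging weakly to $\mu$. Then $(\PP^n)$ is relatively compact, and every limit point solves the martingale problem for $c$ with initial law $\mu$. Along a convergent subsequence, the law of $\eta_t$ converges for every $t$. In particular, a solution exists for all rates and every initial law.
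\end{lemma}

\begin{proof}
The space $\X$ is compact, local functions are dense in $C(\X)$, and the generators converge uniformly on each local function. The assertions on compactness and limit points are therefore a case of \cite[Chapter 4, Lemma 5.1 and Remark 5.2]{EK}. The laws of $\eta_t$ converge for all but countably many $t$. This extends to every $t$, because for local $f$ the functions $t\mapsto\E^nf(\eta_t)$ and their counterpart under the limit law have a common Lipschitz constant. For existence, take $c^n(x,\eta)=c(x,\eta)\1_{\{|x|\leq n\}}$, which defines a finite Markov chain once the initial configuration is given.
\end{proof}

The time marginals of a solution of the martingale problem solve \eqref{fwd}. For any solution of \eqref{fwd} and any local $f$, the function $t\mapsto\mu_t(f)$ is $C^1$ on $[0,\infty)$, since $\sL f$ is continuous.

\subsection{Freezing the rates at successive scales}

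By an {\it expansion} of $c$ we mean a representation
\begin{equation}\label{exp}
c(x,\eta)=c_*(x)+\sum_{A\in\cF}h_{x,A}(\eta),\qquad0\leq h_{x,A}\leq b_{x,A},\qquad\sum_Ab_{x,A}<\infty,
\end{equation}
where $c_*(x)$ and $b_{x,A}$ are real numbers and $h_{x,A}$ depends only on $\eta_A$. The next lemma is a version of Kalikow's decomposition \cite{Ka}; see also \cite{GLO}.

\begin{lemma}\label{L:dec}
Suppose that \eqref{mod} holds with $K\geq\sup c$, and that $v_k\to0$. Then $c$ has an expansion with $c_*\geq0$ in which only the sets $A=B(x,r_k)$, $k\geq1$, occur, with bounds
\[
b_k:=K(v_{k-1}-v_k).
\]
\end{lemma}

\begin{proof}
Fix $x$. For $\eta\neq\zeta$ let $\rho(\eta,\zeta):=Kv_i$, where $i$ is the largest $k\geq0$ such that $\eta=\zeta$ on $B(x,r_k)$, and $i=0$ if there is no such $k$. Put $\rho(\eta,\eta):=0$. Since $v_0=1$, we have $|c(x,\eta)-c(x,\zeta)|\leq\rho(\eta,\zeta)$. Define
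\[
f_k(\eta):=\inf_{\zeta\in\X}\Big\{c(x,\zeta)+\big(\rho(\eta,\zeta)-Kv_k\big)^+\Big\},\qquad k\geq0.
\]
The second term in braces is determined by the restrictions of $\eta$ and $\zeta$ to $B(x,r_k)$, so $f_k$ depends only on the spins in this box. That term vanishes for $k=0$, and it increases by an amount in $[0,b_k]$ when $k-1$ is replaced by $k$. Hence $f_0=\min c(x,\cdot)$ and $0\leq f_k-f_{k-1}\leq b_k$. Finally, $c(x,\cdot)-Kv_k\leq f_k\leq c(x,\cdot)$. Take $c_*(x):=f_0$ and $h_{x,B(x,r_k)}:=f_k-f_{k-1}$.
\end{proof}

Given numbers $q_{x,A}\geq0$ with $\sum_Aq_{x,A}<\infty$ for each $x$, define
\[
\cA^qF(\Lambda):=\sum_{x\in\Lambda}\sum_{A\in\cF}q_{x,A}\big(F(\Lambda\cup A)-F(\Lambda)\big),\qquad\Lambda\in\cF.
\]
When only the sets $B(x,r_k)$ occur, with coefficients independent of $x$, we denote the coefficients by $q_k$.

\subsection{Total variation estimate}

\begin{lemma}\label{L:tv}
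Let $c$ have an expansion with $c_*\geq0$, and let $(\mu_t)$ and $(\nu_t)$ solve \eqref{fwd}. Define
\[
G(t,\Lambda):=\max\big\{\mu_t(f)-\nu_t(f):\ 0\leq f\leq1,\ f\hbox{ depends only on }\eta_\Lambda\big\}.
\]
Then $G$ takes values in $[0,1]$, is non-decreasing in $\Lambda$ and Lipschitz in $t$, and $\partial_tG\leq\cA^bG$ for almost every $t$.
\end{lemma}

\begin{proof}
The maximum is attained at one of finitely many indicator functions, so $G(\cdot,\Lambda)$ is Lipschitz. Let $t>0$ be a point of differentiability and let $f$ be a maximizer at time $t$. The function $s\mapsto G(s,\Lambda)-(\mu_s-\nu_s)(f)$ has a minimum at $t$, so
\[
\partial_tG(t,\Lambda)=(\mu_t-\nu_t)(\sL f).
\]
Write $f^x(\eta):=f(\eta^x)$ and insert \eqref{exp} into \eqref{gen}. Only $x\in\Lambda$ contribute. The terms containing $c_*$ are non-positive, since $(\mu_t-\nu_t)(f^x)\leq G(t,\Lambda)$. For $h=h_{x,A}$ and $b=b_{x,A}>0$,
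\[
h\,(f^x-f)=b\,(\tilde f-f),\qquad\tilde f:=\frac hbf^x+\Big(1-\frac hb\Big)f.
\]
Here $0\leq\tilde f\leq1$, and $\tilde f$ depends only on $\eta_{\Lambda\cup A}$. So this term contributes at most $b\,(G(t,\Lambda\cup A)-G(t,\Lambda))$.
\end{proof}

\subsection{Relative entropy estimate}

\begin{lemma}\label{L:ent}
Let $c\geq c_0>0$ have an expansion \eqref{exp}. Suppose that for every $x$ and all numbers $T_A\in[0,1]$,
\begin{equation}\label{cs}
\Big(\sum_Ab_{x,A}T_A\Big)^2\leq\frac{c_0}2\sum_Aq_{x,A}T_A^2.
\end{equation}
Let $(\mu_t)$ and $(\nu_t)$ solve \eqref{fwd}, where $\mu_0$ and $\nu_0$ give positive mass to every cylinder. Let $H(t,\Lambda)$ be the relative entropy of the law of $\eta_\Lambda$ under $\mu_t$ with respect to its law under $\nu_t$, and put $G:=1-\e^{-H}$. Then $G$ takes values in $[0,1]$, is non-decreasing in $\Lambda$ and $C^1$ in $t\in[0,\infty)$, and $\partial_tG\leq\cA^qG$.
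\end{lemma}

\begin{proof}
Fix $\Lambda$. For $\sigma\in\{-1,1\}^\Lambda$ put $m(\sigma):=\mu_t(\eta_\Lambda=\sigma)$ and $n(\sigma):=\nu_t(\eta_\Lambda=\sigma)$. By \eqref{fwd}, $\partial_tm(\sigma)\geq-|\Lambda|(\sup c)\,m(\sigma)$, and likewise for $n$. Thus $m$ and $n$ are positive at all times, and $H$ is $C^1$.

Let $a_x(\sigma)$ and $\tilde a_x(\sigma)$ be the conditional expectations of $c(x,\cdot)$ given $\eta_\Lambda=\sigma$, under $\mu_t$ and $\nu_t$ respectively. Both are at least $c_0$. For any function $F$ of $\sigma$, equation \eqref{fwd} gives
\[
\sum_\sigma F(\sigma)\,\partial_tm(\sigma)=\sum_{x\in\Lambda}\sum_\sigma m(\sigma)a_x(\sigma)\big(F(\sigma^x)-F(\sigma)\big),
\]
and the same holds for $n$ and $\tilde a_x$. With $\rho:=m/n$ and $z_x(\sigma):=\rho(\sigma^x)/\rho(\sigma)$ we obtain
\[
\partial_tH=\sum_\sigma\big(\log\rho\ \partial_tm-\rho\,\partial_tn\big)=\sum_{x\in\Lambda}\sum_\sigma m\,\big(a_x\log z_x-\tilde a_x(z_x-1)\big).
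\]
For positive $a,\tilde a,z$ one has
\[
a\log z-\tilde a(z-1)\leq a\log(a/\tilde a)-a+\tilde a\leq(a-\tilde a)^2/\tilde a.
\]
Therefore
\begin{equation}\label{Hprime}
\partial_tH(t,\Lambda)\leq\frac1{c_0}\sum_{x\in\Lambda}\sum_\sigma m(\sigma)\big(a_x(\sigma)-\tilde a_x(\sigma)\big)^2.
\end{equation}

Let $T_A(\sigma)\in[0,1]$ be the total variation distance between the conditional laws of $\eta_{\Lambda\cup A}$ given $\eta_\Lambda=\sigma$, under $\mu_t$ and $\nu_t$. By \eqref{exp},
\[
|a_x(\sigma)-\tilde a_x(\sigma)|\leq\sum_Ab_{x,A}T_A(\sigma).
\]
By the chain rule for relative entropy, $\Delta_A:=H(t,\Lambda\cup A)-H(t,\Lambda)$ is the $m$-average of the relative entropies of these conditional laws. In particular $\Delta_A\geq0$. Pinsker's inequality and the bound $T_A\leq1$ give
\[
\sum_\sigma m(\sigma)T_A(\sigma)^2\leq\min\{1,\Delta_A\}\leq2\big(1-\e^{-\Delta_A}\big).
\]
Together with \eqref{cs} and \eqref{Hprime}, this yields
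\[
\partial_tH(t,\Lambda)\leq\sum_{x\in\Lambda}\sum_Aq_{x,A}\big(1-\e^{-\Delta_A}\big).
\]
Multiplying by $\e^{-H(t,\Lambda)}$ gives $\partial_tG\leq\cA^qG$.
\end{proof}

\section{Basic growth estimates}\label{S:3}

In this section $q_k\geq0$, $k\geq1$, is a summable sequence. Attach to each $x\in\Z^d$ and $k\geq1$ an independent Poisson process on $(0,\infty)$ of rate $q_k$. Its points are the {\it marks of level $k$ at $x$}.

Let $I$ be a time interval. A {\it $k$-chain in $I$} is a sequence of sites $x_0,\dots,x_n$ for which there are times $s_1<\dots<s_n$ in $I$ and levels $k_1,\dots,k_n\leq k$ such that $s_i$ is a mark of level $k_i$ at $x_{i-1}$ and $|x_i-x_{i-1}|\leq r_{k_i}$. Let $E_k(z,I)$ be the event that some $k$-chain in $I$ starts in $B(z,r_k)$ and ends outside $B(z,3r_k)$. By stopping the chain at its first exit, we may assume that all of its sites but the last lie in $B(z,3r_k)$. So $E_k(z,I)$ depends only on the marks at sites of $B(z,3r_k)$. Put
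\[
\eps_0:=\big(8\cdot75^{2d}\cdot7^d\big)^{-1}.
\]

The following lemma is a space-time version of the renormalization argument used by Gou\'er\'e \cite{Go} for the Boolean model. It allows the density of marks, measured at their own scale, to double each time the scale decreases.

\begin{lemma}\label{L:cross}
Let $j\geq0$ and $\tau>0$. If $q_kr_k^d\,2^{k-j}\tau\leq\eps_0$ for $1\leq k\leq j$, then
\[
\PP\big(E_j(0,(0,\tau])\big)\leq2\cdot7^d\eps_0\leq1/4.
\]
\end{lemma}

\begin{proof}
For $0\leq k\leq j$ let $p_k:=\PP(E_k(z,I))$, where $I$ has length $2^{k-j}\tau$. This does not depend on $z$ or on the position of $I$. There are no marks of level $0$, so $p_0=0$.

Let $k\geq1$ and $r:=r_{k-1}$. Suppose that $E_k(z,I)$ occurs and that no site of $B(z,3r_k)$ has a mark of level $k$ during $I$. Then the stopped chain is a $(k-1)$-chain, and its endpoints are more than $2r_k=24r$ apart. Split $I$ into two halves. In one of them, say $I'$, there is a subchain $y_0,\dots,y_m$ with $|y_m-y_0|>12r$. Let $i$ be the first index with $|y_i-y_0|>7r$. Then $|y_i-y_0|\leq8r$, and so $i<m$. Choose $z_1,z_2\in r\Z^d$ within distance $r/2$ of $y_0$ and $y_i$ respectively. Then
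\[
|y_m-z_1|>3r,\qquad|y_m-z_2|>3r,\qquad|z_1-z_2|>6r.
\]
Hence both $E_{k-1}(z_1,I')$ and $E_{k-1}(z_2,I')$ occur. For fixed $z_1,z_2$ at distance greater than $6r$, these two events are independent. Both points lie in $r\Z^d\cap B(z,37r)$, a set with at most $75^d$ elements. Since $|B(z,3r_k)|\leq(7r_k)^d$, we conclude that
\[
p_k\leq7^d\eps_0+2\cdot75^{2d}p_{k-1}^2.
\]
By the choice of $\eps_0$ and induction, $p_k\leq2\cdot7^d\eps_0$.
\end{proof}

The next proposition is the only place where the divergence of $\sum_k1/\lambda_k$ is used. The coefficients $q_k$ in it may change with the scale $j$, while the function $G$ stays the same.

\begin{proposition}\label{P:zero}
Let $p\in\{1,2\}$ and let $v$ satisfy {\rm({\bf R}$_p$)} and {\rm({\bf D}$_p$)}. Let $G:[0,\infty)\times\cF\to[0,1]$ be locally Lipschitz in $t$ and non-decreasing in $\Lambda$, with $G(0,\cdot)=0$. Suppose there is a constant $C_1>0$ such that, for every $j\geq0$, one has $\partial_tG\leq\cA^qG$ for almost every $t$ with some sequence $(q_k)_{k\geq1}$ satisfying
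\begin{equation}\label{qcond}
q_k\leq C_12^{j-k}\lambda_jr_k^{-d}\quad(1\leq k\leq j),\qquad
\sum_{k>m}q_k\leq C_1v_j^{p-1}v_m\quad(m\geq j).
\end{equation}
Then $G\equiv0$.
\end{proposition}

\begin{proof}
Set $G(t,\cdot):=0$ for $t<0$, which preserves the differential inequalities. Put
\[
\eps:=\eps_0/C_1,\qquad\tau_j:=\eps/\lambda_j,\qquad U_j:=\sum_{0\leq i<j}1/\lambda_i.
\]
Then $\tau_j\leq\tau_0$ and $U_j\to\infty$.

(i) Fix $j$ and take the marks associated with the corresponding sequence $(q_k)$. Start from $\Lambda_0:=B_j$. At each mark of level $k$ at a site $x$ of the current set, add $B(x,r_k)$ to the set. Stop at
\[
\sigma:=\tau_j\wedge\inf\{s:\Lambda_s\not\subset B(0,3r_j)\}.
\]
Before time $\sigma$ the process has finitely many possible states, bounded jump rates and generator $\cA^q$. By Dynkin's formula and the differential inequality, $G(t-s\wedge\sigma,\Lambda_{s\wedge\sigma})$ is a bounded submartingale in $s$. Let $J$ be the least integer greater than $j$ with $\Lambda_\sigma\subset B_J$. Then
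\begin{equation}\label{dynkin}
G(t,B_j)\leq\E\,G(t-\sigma,\Lambda_\sigma)\leq\E\,G(t-\sigma,B_J).
\end{equation}

(ii) For $m\geq j$ let $D_m$ be the event that some site of $B(0,3r_j)$ has a mark of level greater than $m$ during $(0,\tau_j]$. By \eqref{qcond} and \eqref{lam},
\[
\PP(D_m)\leq(7r_j)^d\tau_jC_1v_j^{p-1}v_m=7^d\eps_0\frac{v_m}{v_j}\leq\frac{v_m}{4v_j}.
\]
If $\sigma<\tau_j$, then $D_j$ or $E_j(0,(0,\tau_j])$ occurs. Lemma \ref{L:cross} applies with $\tau=\tau_j$, so $\PP(\sigma=\tau_j)\geq1/2$ and
\begin{equation}\label{time}
\E\sigma\geq\frac{\eps}{2\lambda_j}.
\end{equation}
Outside $D_m$ we have $\Lambda_\sigma\subset B(0,3r_j+r_m)\subset B_{m+1}$. Hence $\PP(J>m+1)\leq v_m/v_j$. Since $\lambda_k$ is non-decreasing and $12^{d/p}>3$,
\[
\frac{v_m}{v_j}=\Big(\frac{\lambda_m}{\lambda_j}\Big)^{1/p}12^{-d(m-j)/p}\leq\frac{\lambda_{m+1}}{\lambda_j}\,3^{-(m-j)}.
\]
Using \eqref{time} in the last step, we get
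\begin{equation}\label{pot}
\E U_J-U_j=\frac1{\lambda_j}+\sum_{m\geq j}\frac{\PP(J>m+1)}{\lambda_{m+1}}\leq\frac3{\lambda_j}\leq\frac6\eps\,\E\sigma.
\end{equation}

(iii) Fix $n\geq1$. We claim that
\begin{equation}\label{barrier}
G(t,B_j)\leq\frac{U_j+6(t+\tau_0)/\eps}{U_n}\quad\hbox{for all }j\geq0\hbox{ and }t\geq-\tau_0.
\end{equation}
This is clear if $j\geq n$ or $t\leq0$. Suppose that it holds for all indices greater than $j$, and let $t>0$. Since $J>j$ and $t-\sigma\geq-\tau_0$, we may insert \eqref{barrier} into the right side of \eqref{dynkin}. Then \eqref{pot} gives \eqref{barrier} for $j$. The claim follows by downward induction. Letting $n\to\infty$ gives $G(t,B_j)=0$ for all $t$ and $j$, and so $G\equiv0$ by monotonicity in $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{T:uniq}}\label{S:4}

Let $(\mu_t)$ and $(\nu_t)$ solve \eqref{fwd} with $\mu_0=\nu_0$. We first show that they coincide. Under {\bf (H1)} and {\bf (H2)} we enlarge $K$ so that $K\geq\sup c$, and use the expansion of Lemma \ref{L:dec}. Its bounds satisfy
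\begin{equation}\label{bk}
b_k^p\leq K^pv_{k-1}^p\leq12^dK^p\lambda_jr_k^{-d}\quad(1\leq k\leq j),\qquad\sum_{k>m}b_k=Kv_m\quad(m\geq0).
\end{equation}

\subsection{The forward equation under {\bf (H1)}}

Take $G$ from Lemma \ref{L:tv}, and $q_k:=b_k$ for every $j$. By \eqref{bk}, condition \eqref{qcond} holds with $p=1$. Proposition \ref{P:zero} gives $G\equiv0$, that is, $\mu_t=\nu_t$ for all $t$.

\subsection{The forward equation under {\bf (H2)}}\label{S:4.2}

By Lemma \ref{L:exist}, there is a solution $(\pi_t)$ of \eqref{fwd} starting from the uniform product measure. The equation is linear, so we may replace $\mu_t$ and $\nu_t$ by $(\mu_t+\pi_t)/2$ and $(\nu_t+\pi_t)/2$. Thus we can assume that $\mu_0=\nu_0$ gives positive mass to every cylinder. Let $c_0:=\inf c$ and let $G$ be as in Lemma \ref{L:ent}. Then $G(0,\cdot)=0$.

Fix $j\geq0$. For $T_k\in[0,1]$, the Cauchy--Schwarz inequality gives
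\begin{align*}
\Big(\sum_{k\geq1}b_kT_k\Big)^2&\leq2\Big(\sum_{k\leq j}b_kT_k\Big)^2+2\Big(\sum_{k>j}b_kT_k\Big)^2\\
&\leq4\sum_{k\leq j}2^{j-k}b_k^2T_k^2+2Kv_j\sum_{k>j}b_kT_k^2.
\end{align*}
So \eqref{cs} holds with
\[
q_k:=\frac8{c_0}\,2^{j-k}b_k^2\quad(k\leq j),\qquad q_k:=\frac4{c_0}\,Kv_jb_k\quad(k>j).
\]
By \eqref{bk}, these numbers satisfy \eqref{qcond} with $p=2$ and $C_1=8\cdot12^dK^2/c_0$. Lemma \ref{L:ent} and Proposition \ref{P:zero} give $G\equiv0$. Hence $\mu_t=\nu_t$ for all $t$.

\subsection{The forward equation under {\bf (H3)}}

Make the same reduction as in Section \ref{S:4.2}, and define $c_0$ and $G$ as there. Use the expansion with $h_{x,A}:=g_{x,A}+\|g_{x,A}\|_\infty$ and $b_{x,A}:=2\|g_{x,A}\|_\infty$. Put $S:=\sup_x\sum_A|A|^{1/2}b_{x,A}$. By the Cauchy--Schwarz inequality, \eqref{cs} holds with
\[
q_{x,A}:=\frac{2S}{c_0}\,|A|^{-1/2}b_{x,A},\qquad\hbox{and}\qquad\sum_Aq_{x,A}|A|\leq C_2:=\frac{2S^2}{c_0}.
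\]
For $n\geq1$ the function $W(t,\Lambda):=\e^{C_2t}|\Lambda|/n$ therefore satisfies $\partial_tW\geq\cA^qW$.

We show that $G\leq W$ by downward induction on $|\Lambda|$. This is clear for $|\Lambda|\geq n$. If it holds for all sets with more elements than $\Lambda$, then Lemma \ref{L:ent} gives
\[
\partial_t(G-W)(t,\Lambda)\leq-\Big(\sum_{x\in\Lambda}\sum_{A\not\subset\Lambda}q_{x,A}\Big)(G-W)(t,\Lambda).
\]
Since $(G-W)(0,\Lambda)\leq0$, we get $G(t,\Lambda)\leq W(t,\Lambda)$ for all $t$. Letting $n\to\infty$ gives $G\equiv0$.

\subsection{Completion of the proof}

The above and Lemma \ref{L:exist} prove {\bf (a)}. Thus any two solutions of the martingale problem with the same initial law have the same time marginals. By \cite[Chapter 4, Theorem 4.2]{EK}, this property, holding for every initial law, implies that solutions are unique and Markov. So the problem is well posed.

Property {\bf (c)} follows from uniqueness and Lemma \ref{L:exist}. Applying that lemma with $c^n=c$ and convergent deterministic initial conditions shows that $P_tf$ is continuous for $f\in C(\X)$. Also $\|P_tf-f\|_\infty\leq t\|\sL f\|_\infty$ for local $f$. This gives {\bf (b)}. For {\bf (d)}, both $\mu_t\equiv\mu$ and $\mu_t=\mu P_t$ solve \eqref{fwd}, so they agree by {\bf (a)}. \qed

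\section{Proof of Theorem \ref{T:non}}\label{S:5}

In each case a signal is introduced at the $n$-th scale. We show that it reaches a fixed scale in a time bounded independently of $n$, and then let $n\to\infty$ using Lemma \ref{L:exist}. Notation introduced in a subsection is local to it.

\subsection{Rates that may vanish}

Here $p=1$. Replacing $v$ by $\min\{v,r^{-d/2}\}$ preserves ({\bf R}$_1$) and the convergence of the integral, so we may assume that $v(r)\to0$. Put $v(\infty):=0$ and
\[
c(x,\eta):=\1_{\{\eta(x)=-1\}}\ v\big(\inf\{|y-x|:\eta(y)=1,\ y\neq x\}\big).
\]
These rates are translation invariant and attractive, and \eqref{mod} holds with $K=1$. One solution stays forever at the configuration in which all spins are $-1$.

Let $\PP^n$ be a solution starting from the configuration whose only spin $+1$ is at $r_ne_1$. Let $f_k$ be the indicator that all spins in $B_k$ equal $-1$. Then $f_k\leq f_{k-1}$ and $\sL f_k\leq0$, and $\E^nf_n(\eta_t)=0$ for all $t$. If $f_{k-1}(\eta)=1$ and $f_k(\eta)=0$, every site of $B_{k-1}$ flips at rate at least $v_{k+1}$. Hence
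\[
\sL f_{k-1}\leq-r_{k-1}^dv_{k+1}(f_{k-1}-f_k)=-12^{-2d}\lambda_{k+1}(f_{k-1}-f_k),
\]
and so $\int_0^\infty\E^n(f_{k-1}-f_k)(\eta_t)\dif t\leq12^{2d}/\lambda_{k+1}$. Sum over $j<k\leq n$. Since $\E^nf_j(\eta_t)$ is non-increasing in $t$,
\[
t\,\E^nf_j(\eta_t)\leq12^{2d}\sum_{k>j+1}1/\lambda_k.
\]
A limit point of $(\PP^n)$ is a solution starting from all spins $-1$, and it satisfies the same bound. For any $t>0$ the right side is smaller than $t$ when $j$ is large. So this solution is not the constant one, which proves (i).

\subsection{Positive rates at the exact threshold}

Here $p=2$ and $\sum_k1/\lambda_k<\infty$. For $k\geq1$ let
\[
A_k:=\{r_k+1,\dots,2r_k\}\times\{1,\dots,r_k\}^{d-1},\qquad\alpha_k:=\frac{v_{k+2}}2,\qquad\theta_k:=\frac{r_k^d\alpha_k^2}6.
\]
The boxes $A_k$ are disjoint, and $A_k\cup A_{k+1}$ has diameter at most $r_{k+2}$. Since $\theta_k$ is a constant multiple of $\lambda_{k+2}$, it is non-decreasing and $\sum_k1/\theta_k<\infty$. Define
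\[
Y_k(\eta):=\frac1{2r_k^d\alpha_k}\sum_{x\in A_k}\eta(x),\qquad s_k:=\operatorname{sign}(Y_{k+1}-Y_k),
\]
with $\operatorname{sign}0=0$, and
\[
c(x,\eta):=1-\alpha_k\eta(x)s_k(\eta)\quad\hbox{for }x\in A_k,\qquad c(x,\eta):=1\quad\hbox{for }x\notin\textstyle\bigcup_kA_k.
\]
Then $\frac12\leq c\leq\frac32$. For $x\in A_k$ the rate depends only on the spins in $B(x,r_{k+2})$, and its oscillation is at most $v_{k+2}$. So $c$ has modulus $v$. The rates are designed so that each $Y_k$ follows $Y_{k+1}$:
\begin{equation}\label{track}
\sL Y_k=-2Y_k+s_k.
\end{equation}

Let $c^{n,\pm}$ be obtained from $c$ by replacing $s_n$ with the constant $\pm1$. Put
\[
g(t):=\frac{1-\e^{-2t}}4,\qquad\delta_k:=\sum_{i\geq k}\frac3{\theta_i},\qquad D:=1+\frac8{\theta_1}.
\]

\begin{lemma}\label{L:track}
Let $\PP^n$ be a solution for $c^{n,+}$ starting from a configuration at which every $Y_k$ vanishes. Then for $1\leq k\leq n$ and $t\geq0$,
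\[
\E^nY_k(\eta_t)\geq g(t)-\delta_k-\theta_k^{-1}\log D.
\]
\end{lemma}

\begin{proof}
In this proof $\sL$ is the generator for $c^{n,+}$, and $s_n\equiv1$. Put $Z_k:=Y_k-g(t)+\delta_k$ and $\Phi_k:=\exp(-\theta_kZ_k)$. A flip at $x\in A_k$ multiplies $\Phi_k$ by $\exp(\alpha_k\eta(x)/6)$. We use $\e^u-1\leq u+u^2$ for $|u|\leq1$, together with \eqref{track} and $c\leq\frac32$, to get
\[
(\partial_t+\sL)\Phi_k\leq\theta_k\Phi_k\Big(g'+2Y_k-s_k+\frac14\Big).
\]
Now $2Y_k\leq2Z_k+2g$, $g'+2g=\frac12$ and $2u\e^{-u}\leq1$ for all real $u$. Therefore
\begin{equation}\label{phi}
(\partial_t+\sL)\Phi_k\leq\theta_k\Phi_k\Big(\frac34-s_k\Big)+1\leq-\frac{\theta_k}4\Phi_k+2\theta_k\Phi_k\1_{\{s_k\neq1\}}+1.
\end{equation}
If $k<n$ and $s_k\neq1$, then $Y_k\geq Y_{k+1}$, that is, $Z_k\geq Z_{k+1}+3/\theta_k$. As $\theta_k\leq\theta_{k+1}$, we then have
\[
\Phi_k\leq\e^{-3}\exp(-\theta_kZ_{k+1})\leq(1+\Phi_{k+1})/16.
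\]
Let $z_k(t):=\E^n\Phi_k(t,\eta_t)$ for $k\leq n$, and $z_{n+1}:=0$. Taking expectations in \eqref{phi} gives
\[
z_k'\leq\frac{\theta_k}4\Big(-z_k+\frac{1+z_{k+1}}2+\frac4{\theta_1}\Big),\qquad z_k(0)\leq1.
\]
If $z_{k+1}\leq D$, then $z_k'\leq\theta_k(D-z_k)/4$, and so $z_k\leq D$. By downward induction $z_k\leq D$ for all $k\leq n$. The lemma follows from Jensen's inequality.
\end{proof}

Let $\xi(x):=(-1)^{x_1}$. Every $Y_k$ vanishes at $\xi$ and at $-\xi$. Let $\PP^\pm$ be limit points of solutions for $c^{n,\pm}$ starting from $\xi$. By Lemma \ref{L:exist}, both solve the martingale problem for $c$. Reversing all spins turns a solution for $c^{n,-}$ into a solution for $c^{n,+}$. Since $\delta_k\to0$ and $\theta_k\to\infty$, Lemma \ref{L:track} gives
\[
\limsup_{k\to\infty}\E^-Y_k(\eta_t)\leq-g(t)<0<g(t)\leq\liminf_{k\to\infty}\E^+Y_k(\eta_t)\quad\hbox{for every }t>0.
\]
Hence $\PP^+\neq\PP^-$, which proves (ii).

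\subsection{Translation invariant attractive rates}

This construction uses majority votes on a hierarchy of scales, as do those of \cite{BK,BHS}. Fix $0<\gamma<d/2$ and put $\eps:=d/2-\gamma$. Choose an even integer $R$ with $R^\gamma\geq3$ and $R^\eps\geq2$. With $\kappa:=R^{-\gamma}/8$, define
\[
N_k:=R^{dk},\qquad a_k:=R^{-\gamma k},\qquad t_k:=R^{-\eps k},\qquad\theta_k:=\frac{a_{k+1}t_k}8=\kappa N_k^{-1/2}.
\]
Then $\sum_{i>k}a_i\leq a_k/2$ for all $k\geq0$. Put
\[
C_0:=256R^{d/2},\qquad\ell:=C_0+\gamma/\eps.
\]

\begin{lemma}\label{L:num}
There is $k_0\geq2$ such that for all $i\geq k_0$ and $0<t\leq t_{i-1}$,
\[
\Big(1+\frac{\theta_i}{16t}\Big)^{-N_i\theta_i/16}\leq t^\ell.
\]
\end{lemma}

\begin{proof}
Suppose first that $t\geq\theta_i^4$. Since $\theta_i\leq t_{i-1}$ and $\log(1+z)\geq z/2$ on $[0,1]$, the left side is at most $\exp(-\kappa^2/(512\,t_{i-1}))$. For large $i$ this is at most $\theta_i^{4\ell}\leq t^\ell$, because $1/t_{i-1}$ grows exponentially in $i$ and $\log(1/\theta_i)$ grows linearly.

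If $t<\theta_i^4$ and $\theta_i\leq1/16$, then $\theta_i/(16t)\geq t^{-1/2}$. The left side is then at most $t^{N_i\theta_i/32}$, and $N_i\theta_i\to\infty$.
\end{proof}

For $Q\in\cF$ let $m_Q(\eta):=|Q|^{-1}\sum_{y\in Q}\eta(y)$. Put $Q_k(x):=x+\{0,\dots,R^k-1\}^d$ and $m_k(x,\eta):=m_{Q_k(x)}(\eta)$. Define
\[
\varphi_k(x,\eta):=\1_{\{m_k(x,\eta)\geq\theta_k\}}-\1_{\{m_k(x,\eta)\leq-\theta_k\}},\qquad
c(x,\eta):=1-\eta(x)\sum_{k\geq k_0}a_k\varphi_k(x,\eta).
\]
These rates lie in $[\frac12,\frac32]$. They are translation invariant, attractive and invariant under reversal of all spins. If $\eta=\zeta$ on $B(x,r)$, then $|c(x,\eta)-c(x,\zeta)|\leq2\sum_{R^k>r}a_k\leq3r^{-\gamma}$. The $k$-th term of $c(x,\cdot)$ depends only on the spins in $Q_k(x)$, and $\sum_kN_k^sa_k<\infty$ for $s<\gamma/d$. It remains to prove non-uniqueness.

For $n>k_0$ put
\[
h^n(x,\eta):=\sum_{k_0\leq k<n}a_k\varphi_k(x,\eta)+a_n,\qquad c^n(x,\eta):=1-\eta(x)h^n(x,\eta).
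\]
Then $c^n\to c$ uniformly and $\frac12\leq c^n\leq\frac32$. Let $\PP^n$ be a solution for $c^n$ starting from $\xi(x)=(-1)^{x_1}$. We consider only times $0<t\leq t_{k_0}\leq1/4$, so that $\e^{2t}\leq2$. Let $j(t)$ be the integer $j>k_0$ with $t_j<t\leq t_{j-1}$.

\begin{lemma}\label{L:casc}
For all $n>k_0$, $y\in\Z^d$ and $0<t\leq t_{k_0}$,
\[
\e^{2t}\,\E^n\frac{\eta_t(y)+\eta_t(y+e_1)}2\geq\frac{R^{-\gamma}}{1+\gamma/\eps}\,t^{1+\gamma/\eps}-4t^{\ell+1}.
\]
\end{lemma}

\begin{proof}
(i) We expect that at time $t$ the vote at level $j(t)$ is positive and no lower vote is negative. The following events describe the exceptions. With $j:=j(t)\wedge n$, let
\[
F_i(y,t):=\{m_i(y,\eta_t)\leq-\theta_i\}\quad\hbox{for }k_0\leq i<j.
\]
Let $F_j(y,t):=\{m_j(y,\eta_t)<\theta_j\}$ if $j<n$, and $F_j(y,t):=\emptyset$ if $j=n$. Put
\[
w(y,t):=2\sum_{i=k_0}^ja_i\1_{F_i(y,t)},\qquad\beta(t):=\sup_y\E^nw(y,t),\qquad I(t):=\int_0^t\beta(s)\dif s.
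\]
The levels above $j$ contribute at least $-a_j/2$ to $h^n$, and $a_j\geq a_{j(t)}$. Hence
\begin{equation}\label{hlow}
h^n(y,\eta_t)\geq\tfrac12a_{j(t)}-w(y,t).
\end{equation}

(ii) Let $Q\in\cF$ satisfy $m_Q(\xi)=0$, and denote averages over $y\in Q$ by a bar. The generator for $c^n$ maps $m_Q$ to $-2m_Q+2\overline{h^n}$. Thus
\[
M^Q_t:=\e^{2t}m_Q(\eta_t)-2\int_0^t\e^{2s}\,\overline{h^n}(\eta_s)\dif s
\]
is a martingale starting at $0$, and \eqref{hlow} gives
\begin{equation}\label{mlow}
\e^{2t}m_Q(\eta_t)\geq\int_0^ta_{j(s)}\dif s-4\int_0^t\overline w(s)\dif s+M^Q_t.
\end{equation}
Since $R$ is even, this applies to $Q=Q_i(y)$.

For this choice of $Q$, the martingale $M:=-N_iM^Q/4$ has jumps of size at most $1$. Its predictable quadratic variation at time $t$ is at most $V:=2N_it$. For $u>0$ the process $\exp(uM-(\e^u-1-u)\langle M\rangle)$ is a supermartingale. Taking $u=\log(1+z/V)$ gives the inequality of Bennett and Freedman \cite{Fr},
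\[
\PP^n(M_t\geq z)\leq\exp\big(z-(V+z)\log(1+z/V)\big)\leq(1+z/V)^{-z/2},\qquad z>0.
\]
With $z=N_i\theta_i/8$ and Lemma \ref{L:num}, we obtain
\begin{equation}\label{mart}
\PP^n\big(M^Q_t\leq-\theta_i/2\big)\leq t^\ell\quad\hbox{for }k_0\leq i\leq j(t).
\end{equation}

(iii) Let $k_0\leq i\leq J:=j(t)\wedge(n-1)$ and $Q=Q_i(y)$. We claim that on $F_i(y,t)$,
\begin{equation}\label{dev}
M^Q_t-4\int_0^t\overline w(s)\dif s\leq-\theta_i.
\end{equation}
If $i<j(t)$, this is immediate from \eqref{mlow}. If $i=j(t)$, then $\e^{2t}m_Q(\eta_t)<2\theta_i$ on $F_i(y,t)$, while
\[
\int_0^ta_{j(s)}\dif s\geq a_{i+1}(t_i-t_{i+1})\geq4\theta_i.
\]
So \eqref{dev} again follows from \eqref{mlow}. By \eqref{dev}, \eqref{mart} and Markov's inequality,
\[
\PP^n(F_i(y,t))\leq t^\ell+8I(t)/\theta_i.
\]
We multiply by $2a_i$ and sum over $i$. Here
\[
2\sum_{i\geq k_0}a_i\leq1,\qquad\frac{a_i}{\theta_i}=\frac{8R^\gamma}{t_i},\qquad\sum_{i=k_0}^J\frac1{t_i}\leq\frac2{t_J},\qquad t_J\geq R^{-\eps}\max\{t,t_n\}.
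\]
The result is
\[
\beta(t)\leq t^\ell+\frac{C_0}{\max\{t,t_n\}}\,I(t).
\]
The coefficient of $I(t)$ is bounded and is at most $C_0/t$. Since $I'=\beta$ almost everywhere and $\ell\geq C_0$, Gronwall's inequality yields
\[
I(t)\leq\int_0^ts^\ell(t/s)^{C_0}\dif s\leq t^{\ell+1}.
\]

(iv) Take expectations in \eqref{mlow} with $Q=\{y,y+e_1\}$, and use $a_{j(s)}=t_{j(s)}^{\gamma/\eps}\geq R^{-\gamma}s^{\gamma/\eps}$. This gives the lemma.
\end{proof}

Let $\PP^+$ be a limit point of $(\PP^n)$. It solves the martingale problem for $c$ starting from $\xi$. Since $\ell>\gamma/\eps$, Lemma \ref{L:casc} shows that for all small $t>0$,
\[
\E^+\big(\eta_t(y)+\eta_t(y+e_1)\big)>0\quad\hbox{for every }y.
\]
The map $\eta\mapsto-\eta(\cdot+e_1)$ fixes $\xi$ and is a symmetry of the rates. The image of $\PP^+$ under this map is therefore a solution starting from $\xi$, and for it these expectations are negative. This proves (iii) and completes the proof of Theorem \ref{T:non}. \qed

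\section{Examples}\label{S:6}

\begin{example}
Let $v(r)=r^{-\gamma}$. The martingale problem is well posed for all rates with this modulus if and only if $\gamma\geq d$. It is well posed for all such rates with $\inf c>0$ if and only if $\gamma\geq d/2$. Both statements remain true within the class of translation invariant attractive rates.

On the logarithmic scale, let $v(r)=r^{-d/p}(1+\delta\log r)^\beta$, where $\beta\geq0$ and $\delta>0$ satisfy $\delta\beta\leq d/p$. Then $v$ is non-increasing, ({\bf R}$_p$) holds, and ({\bf D}$_p$) holds exactly when $p\beta\leq1$. So among these moduli, the largest admissible one has order $r^{-d}\log r$ for general rates, and order $r^{-d/2}(\log r)^{1/2}$ for rates bounded away from zero.
\end{example}

\begin{example}\label{E:par}
Let
\[
c(x,\eta):=3+\sum_{k\geq1}2^{-kd/2}\prod_{y\in B(x,2^k)}\eta(y).
\]
These rates are bounded away from zero and have modulus $r^{-d/2}$, so {\bf (H2)} holds. Starting from the configuration with all spins $+1$, reversing a spin in $B(x,2^k)$ changes $c(x,\cdot)$ by at least $2\cdot2^{-kd/2}$. Thus the sum in \eqref{lig} over $|y-x|\leq r$ grows like $r^{d/2}$, and the classical condition fails.
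\end{example}

\begin{example}
Let $(\Phi_A)_{A\in\cF}$ be an interaction, where $\Phi_A$ depends only on $\eta_A$, and consider the stochastic Ising model with rates
\[
c(x,\eta):=\exp\Big(-\frac12\sum_{A\ni x}\big(\Phi_A(\eta^x)-\Phi_A(\eta)\big)\Big).
\]
Condition \eqref{lig} is usually verified by assuming $\sup_x\sum_{A\ni x}|A|\,\|\Phi_A\|_\infty<\infty$. For well-posedness it is enough that
\[
S:=\sup_x\sum_{A\ni x}|A|^{1/2}\|\Phi_A\|_\infty<\infty.
\]
Indeed, $c\geq\e^{-S}$. Expand the exponential, assign the constant term to the set $\{x\}$, and assign the product of the terms indexed by $A_1,\dots,A_n$ to $A_1\cup\dots\cup A_n$. Since $|A_1\cup\dots\cup A_n|^{1/2}\leq\prod_i|A_i|^{1/2}$, the sum in \eqref{sqrt} is at most $\e^S$. So {\bf (H3)} holds. Every Gibbs measure $\mu$ for $\Phi$ satisfies detailed balance with these rates, and hence $\mu(\sL f)=0$ for local $f$. By Theorem \ref{T:uniq}{\bf (d)}, it is invariant for the resulting Feller process.
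\end{example}

\end{document}
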